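# Side Contacts and the Stability of Hypostatic Packings of Frictionless Spherocylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations find that jammed frictionless spherocylinders have fewer contacts than degrees of freedom, and that contacts crowd onto the particle sides as the aspect ratio $\alpha\to0$. We prove that the first fact forces the second. A stable packing of $N$ spherocylinders in $d$ dimensions, with $\tilde z$ contacts per particle of which $z_s$ lie on the particle's side, obeys $\tilde z+2z_s\ge 2d_f-2(d-1)/N$, where $d_f=2d-1$. This holds for all aspect ratios, size distributions and pressures, with one degenerate arrangement excluded when $d\ge3$. We then classify all jammed packings near a generic isostatic sphere packing. They attain the bound, with exactly $d-1$ side contacts on every particle. In two dimensions this gives an exact expression for the jump of the contact number at $\alpha=0$. Finally, for nondegenerate packings in two dimensions, we derive the exponents and amplitudes of both low frequency vibrational bands.

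## I. Introduction

Frictionless spheres can jam only if their contacts are at least as numerous as their degrees of freedom [1]. Disordered sphere packings are found to have just this isostatic number [2], a fact that is proved for generic disks [3]. Elongated particles can jam with fewer contacts than degrees of freedom, and are then called hypostatic [4–7].

Marschall and Teitel [6] simulated compressed spherocylinders in two dimensions and found them hypostatic at every aspect ratio $\alpha$ studied. They also found a singular limit $\alpha\to0$, and two bands of modes whose frequencies vanish at jamming. In this work we give an exact theory of these three effects. Our results on the first two hold in any dimension $d$.

**Constraint counting:** Donev et al. [4] showed that sufficiently flat contacts can block rotations at second order, and noted that convex particles need at least $2d$ contacts per particle. Schreck et al. [5] asked whether a more general counting argument could replace isostaticity. VanderWerf et al. [7] identified the types of spherocylinder contact that can constrain more than one degree of freedom. Heussinger [8] corrected the isostatic count of long rods for their free axial translations. To our knowledge, no bound has been available on how many flat contacts a hypostatic packing needs. We show that it needs one side contact for each missing contact, and that this is sharp.

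**The sphere limit:** At $\alpha=0.01$ the sides make up $0.63\%$ of the perimeter, yet $96.3\%$ of the particles in Ref. [6] have a contact there. The contact number extrapolates to $4.31\pm0.08$ rather than to the disk value 4. An excess of side contacts is also seen under shear [9] and in three dimensions [10]. Donev et al. [4] for ellipses, and Kallus [11] heuristically for general shapes, estimated the density near the sphere limit by orienting each particle to minimize a function of its contact forces. We prove that, for spherocylinders, the local minima of Kallus's function label all nearby jammed packings, and we determine their contacts.

**Low frequency modes:** The two low bands of Ref. [6] scale with the energy as $\omega\sim U^{1/4}$ and $\omega\sim U^{1/2}$. The first is the prestress scaling known from ellipses [4,5]. We derive the second, with its amplitude. The mean field theory of nearly spherical particles [12,13] gives $\omega^2\sim\alpha p$ for the first band at pressure $p$. For spherocylinders at fixed $N$ we find instead $\omega^2\sim p$.

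Section II defines the model. Section III A proves the counting rule, Sec. III B treats the sphere limit, and Sec. III C treats the spectrum. Section IV gives our conclusions. Two proofs are placed in the appendices. All simulation values quoted are taken from the cited papers.

## II. Model and Definitions

Particle $i$ is the set of points within distance $R_i$ of its spine $\{\mathbf r_i+t\mathbf a_i:|t|\le1\}$. Here $\mathbf a_i=A_i\mathbf e_i$, with $A_i>0$ and $|\mathbf e_i|=1$. The aspect ratio is $A_i/R_i$, and each particle has $d_f=2d-1$ degrees of freedom.

The box is periodic, with fixed shape and volume $L^d$. It is large enough that each pair interacts through at most one image and no particle meets its own image. We write $\mathbf x_{ij}=\mathbf r_j-\mathbf r_i+L\mathbf h_{ij}$, where the lattice vector $\mathbf h_{ij}$ selects the image.

Let $r_{ij}>0$ be the distance between two spines. The particles are in contact if $r_{ij}\le d_{ij}=R_i+R_j$. The vectors joining the two spines form a convex set, so the shortest one, $r_{ij}\mathbf n_{ij}$, is unique. Any pair of closest points $(t_{ij},t_{ji})$ satisfies

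$$\mathbf x_{ij}+t_{ji}\mathbf a_j-t_{ij}\mathbf a_i=r_{ij}\mathbf n_{ij}.\tag{1}$$

Projecting that convex set on a unit vector $\mathbf n$ gives

$$r_{ij}\ge\mathbf n\cdot\mathbf x_{ij}-|\mathbf n\cdot\mathbf a_i|-|\mathbf n\cdot\mathbf a_j|,\tag{2}$$

with equality if and only if $\mathbf n=\mathbf n_{ij}$.

Put $\sigma_{ij}=\operatorname{sign}(\mathbf n_{ij}\cdot\mathbf e_i)$. If $\sigma_{ij}=\pm1$, the contact is on a *tip* of $i$, and $t_{ij}=\sigma_{ij}$. If $\sigma_{ij}=0$, it is a *side contact* of $i$. We use the following counts.

- $N_c$ is the number of pairs in contact, and $\tilde z=2N_c/N$.
- $N_s$ is the number of side contacts summed over particles, and $z_s=N_s/N$. A contact between two sides contributes two.
- $m_i\le d-1$ is the dimension spanned by the normals of the side contacts of $i$.
- In two dimensions, $N_\parallel$ is the number of side-to-side contacts. Counting each as two bonds gives the contact number $z=\tilde z+2N_\parallel/N$ of Ref. [6].

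We call a configuration *stable* if no contact can be opened without compressing another. Precisely, every sufficiently close configuration with the same $L$, in which no contact distance is smaller, has all contact distances unchanged.

This covers both soft and hard particles. Let $U=\sum V_{ij}(r_{ij})$, with $V_{ij}$ strictly decreasing to zero at $d_{ij}$ and zero beyond. A local minimum of $U$ in which all contacts overlap is stable. For a general local minimum with $U>0$, or a hard packing at a local minimum of $L$, choose among the nearby configurations with the same $U$ and $L$ one with the fewest contacts. It is stable, because opening a contact would lower either $U$ or the number of contacts. This choice amounts to freeing the rattlers. We then keep one connected component of the contact network, and $N\ge2$ denotes its size.

A *motion* is a set of vectors $v=(\mathbf u_i,\mathbf b_i)$ with $\mathbf b_i\perp\mathbf e_i$. It generates the path

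$$\mathbf r_i(\epsilon)=\mathbf r_i+\epsilon\mathbf u_i,\qquad \mathbf a_i(\epsilon)=\frac{\mathbf a_i+\epsilon\mathbf b_i}{\gamma_i},\qquad \gamma_i=\sqrt{1+\epsilon^2|\mathbf b_i|^2/A_i^2}.\tag{3}$$

By Danskin's theorem [14], the right derivative of the minimum of a smooth family over a compact set is the least derivative among the minimizers. Thus the rate of change of $r_{ij}$ is the minimum, over closest pairs, of

$$D_{ij}(v)=\mathbf n_{ij}\cdot(\mathbf u_j-\mathbf u_i)-t_{ij}\,\mathbf n_{ij}\cdot\mathbf b_i-t_{ji}\,\mathbf n_{ji}\cdot\mathbf b_j.\tag{4}$$

A motion is an *unconstrained mode* if $D_{ij}(v)=0$ for all contacts and all closest pairs. It is a *sliding mode* if, in addition, all $\mathbf b_i=0$. The dimensions of these two spaces, with uniform translations removed, are $N_0$ and $N_{\rm sl}$.

## III. Results

### A. Constraint Counting

**Theorem 1.** *Consider a stable connected packing in which the contact normals of each particle span at least $d-1$ dimensions. Then*

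$$N_c+N_s\ge d_fN-d+1.\tag{5}$$

*Moreover,*

$$N_c+\sum_im_i+N_{\rm sl}\ge d_fN-d+1,\qquad N_0\le\sum_im_i+N_{\rm sl},\tag{6}$$

*and a small displacement along any sliding mode leaves all contact distances and normals exactly unchanged.*

The condition on the normals is automatic for $d=2$. For $d=3$ it excludes only a particle whose normals are all parallel to one line. No other genericity is assumed.

*Proof.* To each contact, and to each side contact, we attach the linear forms

$$C_{ij}(v)=\mathbf n_{ij}\cdot(\mathbf u_j-\mathbf u_i)-\sigma_{ij}\mathbf n_{ij}\cdot\mathbf b_i-\sigma_{ji}\mathbf n_{ji}\cdot\mathbf b_j,\qquad S_{ij}(v)=\mathbf n_{ij}\cdot\mathbf b_i,$$

respectively. There are $N_c+N_s$ forms in all. The form $D_{ij}$ equals $C_{ij}$ minus a term $t_{ij}S_{ij}$ or $t_{ji}S_{ji}$ for each side involved.

*Step 1: A motion that annihilates the forms of a contact does not compress it.* For such a motion and small $|\epsilon|$,

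$$|\mathbf n_{ij}\cdot\mathbf a_i(\epsilon)|=\frac{|\mathbf n_{ij}\cdot\mathbf a_i|+\epsilon\,\sigma_{ij}\mathbf n_{ij}\cdot\mathbf b_i}{\gamma_i},$$

and likewise for $j$. The numerator is zero for a side and positive for a tip, and $\gamma_i\ge1$. Applying Eq. (2) with the original normal gives

$$r_{ij}(\epsilon)\ge r_{ij}+\epsilon\,C_{ij}(v)=r_{ij}.\tag{7}$$

For $\epsilon\ne0$ the inequality is strict if the contact is on a tip of a particle with $\mathbf b\ne0$. This extends the classical argument for spheres [1].

Let $K$ be the common kernel of all the forms. For $v\in K$, stability forces equality in Eq. (7) at every contact. Hence $\mathbf b_i=0$ on each particle with a tip contact. On any other particle, $\mathbf b_i$ is orthogonal to normals that span $\mathbf e_i^\perp$, so again $\mathbf b_i=0$. Thus $K$ is the space of sliding modes, and $\dim K=N_{\rm sl}+d$.

For a small displacement $\mathbf u\in K$, Eq. (2) and stability show that the distances are unchanged. Equality then holds in Eq. (2), so the normals are unchanged too. This proves the last statement of the theorem.

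Let $Y$ be the space of linear relations among the forms. Their rank is $d_fN-\dim K$, so

$$N_c+N_s=d_fN-d-N_{\rm sl}+\dim Y.\tag{8}$$

To obtain Eq. (5) we must show that $\dim Y\ge N_{\rm sl}+1$.

*Step 2: Each slid configuration supplies relations.* Displace the packing by a small $\mathbf u\in K$. The result is still stable and has the same forms $C$ and $S$. Only the closest points change.

Let $E$ be a proper subset of the contacts, and let $Z_E$ be the space of motions that annihilate the forms of $E$. No $v\in Z_E$ can make $D_{ij}(v)>0$ for all closest pairs of all contacts outside $E$. Such a motion would open those contacts and, by Eq. (7), compress none in $E$.

By the separating hyperplane theorem, some convex combination of these $D_{ij}$ therefore vanishes on $Z_E$. The closest pairs of one contact form a convex set on which $D_{ij}$ is affine, so one pair per contact suffices:

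$$\sum_{(ij)\notin E}f_{ij}D_{ij}=0\ \text{ on }Z_E,\qquad f_{ij}\ge0,\qquad\sum f_{ij}=1.\tag{9}$$

The sum is then a linear combination of the forms of $E$, and this gives an element of $Y$. For $E=\emptyset$, Eq. (9) is force and torque balance.

Start with $E=\emptyset$, add the contacts with $f_{ij}>0$ to $E$, and repeat. (Iterated stresses are used similarly in Ref. [15].) We obtain an ordered partition $E_1,\dots,E_k$ of the contacts and relations $y_1,\dots,y_k$. The relation $y_l$ involves only $E_1\cup\dots\cup E_l$. On $E_l$, its coefficient of $C_{ij}$ is $f_{ij}>0$ and its coefficient of $S_{ij}$ is $-f_{ij}t_{ij}$.

*Step 3: The relations determine the slide.* Fix an ordered partition that occurs. Let $Y_l\subset Y$ consist of the relations involving only $E_1\cup\dots\cup E_l$. Let $P_l$ be the space of their coefficients on the forms of $E_l$. Then $\dim P_l=\dim Y_l-\dim Y_{l-1}$, with $Y_0=0$.

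Ratios of the coefficients of $y_l$ give the side positions $t_{ij}$ on $E_l$, while the tip positions are fixed. Equation (1) for the slid packing then gives

$$\mathbf u_j-\mathbf u_i=r_{ij}\mathbf n_{ij}-\mathbf x_{ij}+t_{ij}\mathbf a_i-t_{ji}\mathbf a_j.$$

So the list of relative displacements lies in a smooth image of an open subset of the product of the projective spaces of the $P_l$. That product has dimension $\dim Y-k\le\dim Y-1$.

The network is connected, so as $\mathbf u$ varies these lists fill an open subset of a linear space of dimension $N_{\rm sl}$. There are finitely many partitions, and smooth maps do not increase Hausdorff dimension. Therefore $N_{\rm sl}\le\dim Y-1$, which proves Eq. (5).

Finally, the forms $S$ have rank $\sum_i m_i$, and $y_1$ involves at least one $C_{ij}$. The total rank $d_fN-d-N_{\rm sl}$ is thus at most $N_c-1+\sum_i m_i$. This is the first inequality in Eq. (6). The second holds because an unconstrained mode that annihilates all the $S_{ij}$ lies in $K$. $\square$

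Per particle, Eq. (5) reads

$$\tilde z+2z_s\ge2d_f-\frac{2(d-1)}N.\tag{10}$$

For large $N$ the right side is 6 in two dimensions and 10 in three. A packing without side contacts cannot be hypostatic at any $\alpha$. The theorem thus confirms two suggestions of Ref. [6]: that hypostaticity is due to the flat sides, and that sliding modes are strictly free at jamming.

For $\alpha=0.01$, Ref. [6] reports $z=4.43$. Since $\tilde z\le z$, Eq. (10) requires $z_s\ge0.78$, whereas uniformly distributed contacts would give about $0.03$. In three dimensions at $\alpha=0.1$, Nath and Heussinger [10] report roughly 5 tip contacts and 1.6 side contacts per particle. This gives $\tilde z+2z_s\approx9.8$, consistent with equality in Eq. (10) at the precision quoted.

### B. The Singular Sphere Limit

Theorem 1 is uniform in $N$ and $\alpha$, so it constrains the sphere limit in either order of limits.

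**Corollary.** *Take any sequence of packings as in Theorem 1 with $N\to\infty$ and $\tilde z\to2d$. Then $\liminf z_s\ge d-1$. Suppose also that only $o(N)$ contacts belong to particles having $d$ linearly dependent normals. Then all but $o(N)$ particles have exactly $d-1$ side contacts.*

*Proof.* The first claim is Eq. (10). The side normals of a particle lie in $\mathbf e_i^\perp$, so every nonexceptional particle has at most $d-1$ of them. The lower bound then forces equality on all but $o(N)$ particles. $\square$

The limit $\tilde z\to2d$ as $\alpha\to0$ is what simulations in two dimensions find [6,7]. Under these hypotheses, a fraction $(d-1)/2d$ of a particle's contacts lies on a part of its surface whose area tends to zero. This fraction is $1/4$ in two dimensions and $1/3$ in three.

At fixed $N$ we can find all the packings, with no assumption on $\tilde z$. Consider a hard sphere packing, with rattlers removed, in a box of size $L_0$. We assume it is *isostatic*: it has $d(N-1)+1$ contacts, and its balanced contact forces $f_{ij}$ are unique up to scale and positive. We normalize them by $\sum_{(ij)}f_{ij}d_{ij}=L_0$. Following Kallus [11], define

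$$W_i(\mathbf e)=\sum_jf_{ij}\,|\mathbf n_{ij}\cdot\mathbf e|.\tag{11}$$

We assume that any $d$ normals on a sphere are linearly independent. Each set $J$ of $d-1$ contacts of sphere $i$ then defines a *candidate axis* $\pm\mathbf e$, orthogonal to their normals. It also defines unique numbers $\tau_j$ through

$$\sum_{j\in J}\tau_jf_{ij}\mathbf n_{ij}+\sum_{j\notin J}\operatorname{sign}(\mathbf n_{ij}\cdot\mathbf e)f_{ij}\mathbf n_{ij}=W_i(\mathbf e)\,\mathbf e.\tag{12}$$

This is torque balance for a short spine with side contacts at positions $\tau_j$. We call the axis *admissible* if $\max_j|\tau_j|<1$. We call the sphere packing *generic* if, besides the independence just assumed, no candidate has $\max_j|\tau_j|=1$.

**Theorem 2.** *Take a generic isostatic sphere packing and set $A_i=\alpha R_i$. There is a neighborhood of its centers and box size in which the following holds for all sufficiently small $\alpha>0$, with no restriction on orientations.*

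1. *The jammed packings, meaning the local minima of $L$ without overlaps, correspond one to one, up to translation, to the choices of one admissible axis $\mathbf e_i^*$ for each particle. Every particle has at least one admissible axis.*
2. *Each such packing has the contact network of the spheres. Every particle has exactly $d-1$ side contacts, so Eq. (5) is an equality.*
3. *Each packing depends analytically on $\alpha$. Its axes are $\mathbf e_i^*+O(\alpha)$, its side forces act at $t_{ij}=\tau_j+O(\alpha)$, and*

$$L=L_0+\alpha\sum_iR_iW_i(\mathbf e_i^*)+O(\alpha^2).\tag{13}$$

The proof is in Appendix A. Equation (13), evaluated at the global minima of the $W_i$, is the estimate of Ref. [11].

The admissible axes are exactly the local minima of $W_i$. Indeed, near a candidate $\mathbf e$, Eq. (12) gives

$$W_i(\mathbf e')=W_i(\mathbf e)\,\mathbf e\cdot\mathbf e'+\sum_{j\in J}f_{ij}\left(|\mathbf n_{ij}\cdot\mathbf e'|-\tau_j\,\mathbf n_{ij}\cdot\mathbf e'\right).\tag{14}$$

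This rises linearly in every direction if $\mathbf e$ is admissible, and falls in some direction if any $|\tau_j|>1$. Through any other unit vector there is a great circle on which $W_i$ is locally a positive sinusoid, and so strictly concave.

The concentration of contacts therefore comes from the kink in $|\mathbf n\cdot\mathbf e|$. For ellipsoids the corresponding function is the smooth $\sum_jf_{ij}(\mathbf n_{ij}\cdot\mathbf e)^2$ [4,11], whose minimizing axis is generically orthogonal to none of the normals.

In two dimensions, $W_i(\mathbf e)$ is twice the width along $\mathbf e$ of the convex polygon formed by the forces on disk $i$. Each particle selects one contact and turns a side toward it. If both particles select the same contact, their spines are exactly parallel for all small $\alpha>0$. The contact is then side-to-side, since the force acts at an interior point of both spines. Hence

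$$z=4+\frac{2(N_\parallel-1)}N,\tag{15}$$

where $N_\parallel$ is the number of contacts selected by both of their disks.

The size of the jump in $z$ depends on which admissible axes a protocol selects. As a rough estimate only, independent choices among four contacts give $N_\parallel=N/8$ and $z=4.25$, to be compared with the measured $4.31\pm0.08$.

For any selection, $N_c=2N-1$ and $N_s=N$. At large $N$, the fractions of side-to-side, tip-to-side and tip-to-tip bonds are therefore

$$\frac{2(z-4)}z,\qquad\frac{2(5-z)}z,\qquad\frac{z-2}z.\tag{16}$$

For $z=4.31$ these are $0.14$, $0.32$ and $0.54$.

### C. Low Frequency Modes

We now take $d=2$ and use the two-bond energy of Ref. [6]. A side-to-side contact carries one bond at each end of the overlap, joining an endpoint of one spine to the other spine. Every other contact carries one bond. Let $g_\beta$ be the length of bond $\beta$ minus $d_{ij}$. Then $U=\frac12\sum k_\beta g_\beta^2$, summed over bonds with $g_\beta<0$.

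We call a jammed hard packing *regular* if three conditions hold.

1. Every tip-to-side contact is interior to the side, and no side-to-side contact has two spine ends exactly abreast. The $g_\beta$ are then smooth.
2. The balanced bond forces are unique up to scale and positive. We write $\hat f_\beta$ for their values at unit pressure, so that $\delta(L^2)=\sum\hat f_\beta\,\delta g_\beta$ to first order.
3. The prestress form $Q(v)=-\sum\hat f_\beta\,\partial^2g_\beta(v,v)$ is positive on every unconstrained mode that is not a sliding mode.

Let $s$ be orthonormal coordinates on the sliding modes, and let $\hat f_\beta(s)$ be the balanced forces after sliding. Define

$$\Gamma(s)=\sum_\beta\frac{\hat f_\beta(s)^2}{2k_\beta}.\tag{17}$$

**Theorem 3.** *Take a regular packing for which $\Gamma'(0)=0$ and $\Gamma''(0)$ is negative definite. (This is no condition if $N_{\rm sl}=0$.) At small pressure $p$ there is an energy minimum within $O(p)$ of it, with $U=p^2\Gamma(0)+O(p^3)$. Apart from uniform translations, its dynamical matrix has*

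- *$Nz/2-1$ eigenvalues with positive limits as $p\to0$;*
- *$N_0-N_{\rm sl}$ eigenvalues $p\mu+o(p)$, where $\mu$ runs over the nonzero eigenvalues of $Q$ on the unconstrained modes;*
- *$N_{\rm sl}$ eigenvalues $p^2\nu+o(p^2)$, where $\nu$ runs over the eigenvalues of $-\Gamma''(0)$.*

The proof is in Appendix B. The last two groups have $\omega\sim U^{1/4}$ and $\omega\sim U^{1/2}$, as observed in Ref. [6]. The proof also shows that $\Gamma'(0)=0$ and $\Gamma''(0)\le0$ are necessary for a regular packing to be a limit of enthalpy minima. Sliding particles thus sit where the elastic energy stored at fixed pressure is locally largest.

#### 1. The sliding band

Consider a particle whose contacts are all on its own sides, and slide it along its spine. Equilibrium is kept if each contact force keeps its magnitude and line of action. Only the division of a force between two bonds can change.

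Take a side-to-side contact with force $f_1$ in a bond at the slider's end and force $f_2$ in a bond at the neighbor's end, a distance $\ell$ away. Both $f_1+f_2$ and $f_1\ell$ stay constant, while $\ell$ changes by the sliding distance. So $df_1/d\ell=-f_1/\ell$ and $d^2f_1/d\ell^2=2f_1/\ell^2$. The contact contributes

$$-\frac{d^2}{d\ell^2}\,\frac{f_1^2+f_2^2}{2k}=\frac{2f_1(f_2-2f_1)}{k\ell^2}\tag{18}$$

to the sliding stiffness. It is stabilizing only if the slider's end carries less than one third of the load. A particle that touches only the tips of its neighbors slides freely at any pressure. The frequency of a sliding particle therefore reflects how the model shares load within a side-to-side contact.

#### 2. Nearly circular spherocylinders

Take a packing from Theorem 2 with no two spine ends abreast. Force balance fixes the total force $F_{ij}$ at each contact up to scale. Torque balance fixes its point of action on each particle's single side contact, and this point is interior. Conditions 1 and 2 therefore hold.

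An unconstrained mode has equal rotations $\delta\theta$ on the two members of each side-to-side pair. The rotations are otherwise arbitrary, because torque balance is the solvability condition for the translations in Eq. (4). Those translations are $O(\alpha|\delta\theta|)$. Hence $N_0=N-N_\parallel$ and $N_{\rm sl}=0$.

A bond from an endpoint of $j$ to the side of $i$ has $g=\mathbf n(\theta_i)\cdot(\mathbf x_{ij}\pm\mathbf a_j)-d_{ij}$, where $\mathbf n(\theta_i)$ is the normal to that side. Its second variation is $-d_{ij}\delta\theta_i^2+O(\alpha|\delta\theta|^2)$. A tip-to-tip bond has second variation $O(\alpha|\delta\theta|^2)$. Thus

$$pQ=\sum F_{ij}d_{ij}\,\delta\theta_i^2+O(\alpha p|\delta\theta|^2),$$

where the sum has one term for each contact that involves a side, and $i$ is a particle providing that side. Condition 3 follows.

In the coordinates $(x_i,y_i,\theta_i)$, taking $p\to0$ and then $\alpha\to0$, the low band has one mode for each such contact:

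$$\omega^2\simeq F_{ij}d_{ij}\quad\text{(tip-to-side)},\qquad\omega^2\simeq\tfrac12F_{ij}d_{ij}\quad\text{(side-to-side)}.\tag{19}$$

These values do not vanish with $\alpha$, unlike the $\omega^2\sim\alpha p$ of smooth particles [12,13].

The data of Ref. [6] allow a rough check at $\alpha=0.01$. There $U/L^2=10^{-15}$ and $\phi-\phi_J=7.4\times10^{-8}$, so $p\approx2\phi U/[L^2(\phi-\phi_J)]\approx2.3\times10^{-8}$. The mean of $F_{ij}d_{ij}$ is then about $pL^2/N\approx3\times10^{-8}$. That work uses $A_i\theta_i$ as the angular coordinate, with $A_i=0.005$ or $0.007$. A mainly rotational mode should thus have $\omega\approx\sqrt{F_{ij}d_{ij}}/A_i\approx0.03$. The mainly rotational mode displayed there has $\omega=3\times10^{-2}$.

## IV. Conclusions

We have shown that the isostatic lower bound survives for spherocylinders once each side contact is counted as one more constraint. The resulting inequality holds for hard and soft particles, at every aspect ratio and in every dimension. It implies that the sphere limit must be singular: $\tilde z$ and $z_s$ cannot both tend to their sphere values, $2d$ and $0$.

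Near a generic isostatic sphere packing the inequality is an equality, and the jammed states can be listed from the sphere contact forces alone. In two dimensions, the jump in contact number counts the contacts selected by both of their particles. The same forces give the low frequency spectrum.

Some questions remain open. Theorems 2 and 3 are limits at fixed $N$, and we have not shown that their ranges of validity are uniform in $N$. We have also not determined which states a given compression protocol selects. In particular, we do not derive the value 4.31, or the observation that compressed packings have $z<6$ at all $\alpha$.

## Appendix A

Here we prove Theorem 2. Let $X$ denote the centers, modulo translation, together with $L$. It has $d(N-1)+1=N_c$ components. For $X$ near the sphere value $X_0$ and small $\alpha$, only the original pairs can touch, whatever the axes $e=(\mathbf e_i)$.

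*Gaps as coordinates.* Put $g_{ij}=r_{ij}-d_{ij}$, and let $B=\partial g/\partial X$ at the sphere packing. Force balance and our normalization give $\sum f_{ij}(B\,\delta X)_{ij}=\delta L$. So $B\,\delta X=0$ implies $\delta L=0$. Uniqueness of the forces means that the remaining columns of $B$ have rank $d(N-1)$. Hence $B$ is invertible.

At fixed $e$, the map $X\mapsto g$ is $C^1$, and its Jacobian depends only on the normals. On a small ball around $X_0$, and for small $\alpha$, this Jacobian is uniformly close to $B$. The map is therefore invertible there, and its image contains a fixed ball around $g=0$. The inverse is continuous in $(g,e)$, and $X=X_0+O(\alpha)$ at $g=0$.

Write $L=\Lambda(g,e)$. Then $\partial\Lambda/\partial g_{ij}$ is close to $f_{ij}$, and so is positive. The jammed packings are therefore exactly the configurations with $g=0$ for which $e$ is a local minimum of $\Lambda(0,e)$. They are stable, since opening any gap increases $L$.

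Equation (2), with $\mathbf n$ the actual normal, gives $g_{ij}=[B(X-X_0)]_{ij}-\alpha R_i|\mathbf n_{ij}\cdot\mathbf e_i|-\alpha R_j|\mathbf n_{ij}\cdot\mathbf e_j|+O(\alpha^2)$ when $X-X_0=O(\alpha)$. Here $\mathbf n_{ij}$ may be taken as the sphere normal. Summing with weights $f_{ij}$ gives, uniformly in $e$,

$$\Lambda(0,e)=L_0+\alpha\sum_iR_iW_i(\mathbf e_i)+O(\alpha^2).\tag{A1}$$

*Every jammed packing has admissible axes.* Theorem 1 gives $N_s\ge(d-1)N$. The normals are within $O(\alpha)$ of those of the spheres, so any $d$ on one particle remain independent. No particle can then have more than $d-1$ side contacts, and so each has exactly $d-1$. Call this set of contacts $J_i$.

Let $n$ denote the list of all normals. Given the $J_i$ and a choice of signs, each $\mathbf e_i$ is an analytic function of $n$. Equation (9) with $E=\emptyset$ supplies nonzero balanced forces. The force balance equations keep their maximal rank $d(N-1)$, so these forces, once normalized, are analytic functions of $n$ close to $f_{ij}$.

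Torque balance states that $\sum_jf_{ij}t_{ij}\mathbf n_{ij}$ is parallel to $\mathbf e_i$. It determines the $t_{ij}$ for $j\in J_i$ as analytic functions of $n$, and Eq. (12) gives $t_{ij}=\tau_j+O(\alpha)$. Since $|t_{ij}|\le1$, genericity makes the axis admissible for small $\alpha$.

*Uniqueness.* For given $J_i$, Eq. (1) becomes

$$\mathbf x_{ij}-d_{ij}\mathbf n_{ij}=\alpha\left[R_i\,t_{ij}(n)\,\mathbf e_i(n)-R_j\,t_{ji}(n)\,\mathbf e_j(n)\right].\tag{A2}$$

These are $dN_c$ analytic equations for the $N_c+(d-1)N_c$ unknowns $(X,n)$. Consider their linearization at $\alpha=0$. The normal components give $B\,\delta X=0$, so $\delta X=0$. The tangential components then give $\delta n=0$. By the implicit function theorem there is exactly one nearby solution, and it is analytic in $\alpha$.

*Existence.* Choose admissible axes $e^*$. By Eq. (14), $\sum_iR_iW_i$ has a strict minimum at $e^*$ on a small closed ball that contains no other choice of candidates. By Eq. (A1), the minimum of $\Lambda(0,e)$ on this ball is interior for small $\alpha$. It is a jammed packing, and by the above it belongs to $e^*$.

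Finally, $\Lambda(0,e)$ has a global minimum, so admissible axes exist. Equation (13) follows from Eq. (A1), since $W_i$ is Lipschitz. $\square$

## Appendix B

Here we prove Theorem 3. We include $L$ among the variables, remove uniform translations, and write $L_0$ for the box size at jamming.

The gradients of the $g_\beta$ are then independent. A relation among them would be a multiple of $\hat f$, but $\sum\hat f_\beta\nabla g_\beta=\nabla L^2\ne0$. As in Appendix A, positivity of $\hat f$ makes the packing stable. By Theorem 1, sliding preserves $g=0$ exactly.

We can therefore choose coordinates $(g,w,s)$ in which the slid packings are $g=w=0$. Each of them minimizes $L$ locally. On this set $\partial_wL^2=0$ and $\partial_gL^2=\hat f(s)$. At the origin, $\partial_w^2L^2$ is the restriction of $Q$ to the $w$ directions, and is positive definite.

The enthalpy is $\mathcal H=\frac12\sum k_\beta g_\beta^2+pL^2$. It is stationary in $(g,w)$ when

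$$k_\beta g_\beta+p\,\partial_{g_\beta}L^2=0,\qquad\partial_wL^2=0.$$

At $p=0$ the Jacobian of this system is block triangular and invertible. There is thus a unique nearby solution, smooth in $(s,p)$, with $g_\beta=-p\hat f_\beta(s)/k_\beta+O(p^2)<0$ and $w=O(p)$. On this solution surface,

$$L^2=L_0^2-2p\,\Gamma(s)+O(p^2),\qquad\mathcal H=pL_0^2-p^2\Gamma(s)+O(p^3).\tag{B1}$$

These expansions may be differentiated in $s$. They show that the conditions $\Gamma'(0)=0$ and $\Gamma''(0)\le0$ are necessary. Under the hypothesis of the theorem they give a smooth family of minima $s(p)=O(p)$, with the stated energy.

The dynamical matrix at fixed $L$ is

$$M=\sum_\beta k_\beta\nabla g_\beta\nabla g_\beta^{T}+\sum_\beta k_\beta g_\beta\,\partial^2g_\beta.$$

At $p=0$ it has rank $Nz/2-1$, and its kernel is the space of unconstrained modes. On that kernel the first sum is $O(p^2)$ and the second is $pQ+O(p^2)$. First order degenerate perturbation theory gives the first two groups of eigenvalues.

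For the third group, let $G$ be the full Hessian of $\mathcal H$ at the minimum. Let $T$ be the tangent space of the solution surface, and let $T'$ be the span of the $g$ and $w$ directions. These spaces are $G$-orthogonal, because $\partial_{g}\mathcal H$ and $\partial_w\mathcal H$ vanish along the surface. On $T'$ we have $G\ge cp$ for some $c>0$. On $T$, which is within $O(p)$ of the sliding space, Eq. (B1) gives $G=-p^2\Gamma''(0)+O(p^3)$.

For $v\in T$ and $v'\in T'$,

$$|v+v'|^2\le(1+p^{1/2})|v|^2+(1+p^{-1/2})|v'|^2.$$

By the min–max principle, the lowest $N_{\rm sl}$ eigenvalues of $G$ are therefore at least $p^2\nu+o(p^2)$. Fixing $L$ can only raise them.

Conversely, $\Gamma'(s(p))=O(p)$, so by Eq. (B1) a unit vector in $T$ changes $L$ by only $O(p^2)$. A vector of size $O(p^2)$ in $T'$ cancels this change, at a cost $O(p^4)$ in $G$. These corrected vectors give the matching upper bound at fixed $L$. $\square$
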